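\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Law}{\mathcal L}
\newcommand{\HH}{\mathfrak H}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{\PP}{\to}}

\begin{document}

\title{A uniform principle of conditioning, and optimal rates for the stable convergence of generalized stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the conditional law of the decoupled version of an adapted stochastic integral is, on average, within Kolmogorov or L\'evy distance $\eps$ of a law $\mu$. We prove that the law of the integral itself is within $C/\sqrt{\log(1/\eps)}$ of $\mu$, with $C$ absolute, and that this rate is optimal. The estimate holds conditionally and for random $\mu$. It implies the stable limit theorem of Peccati and Taqqu (2006) under weaker assumptions, and extends it to targets that neither converge nor form a tight sequence. For infinitely divisible $\mu$, the same estimate holds for arbitrary adapted sums. We also characterize the limit laws for which the principle of conditioning is true, and find the exact rates for Gaussian, compound Poisson and symmetric stable targets.
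\end{abstract}

\section{Introduction}

In this paper we give a uniform form, with the optimal rate, to the criterion of Peccati and Taqqu \cite[Theorem 7]{PT} for the stable convergence of generalized adapted integrals. These integrals cover multiple integrals with respect to square integrable independently scattered measures, as well as all centered square integrable functionals of a Gaussian process over an infinite dimensional space.

\medskip

The setting is recalled in Section 3. One has a random field $X$ indexed by a Hilbert space $\HH$, projections $\pi_t$ along which $X$ has independent increments, the associated filtration $\F_t$, and an It\^o integral $J(u)$ of adapted $\HH$-valued variables $u$. If $u$ is integrated against an independent copy of $X$, the result has, given $X$, an explicit infinitely divisible law $m_u$. The theorem of \cite{PT} states that $J(u_n)$ converges stably to a random law $\mu$ under three assumptions: the Fourier transforms of $m_{u_n}$ converge in probability to that of $\mu$, which has no zeros; $\E\|\pi_{t_n}u_n\|^2\to0$; and $\mu$ is measurable with respect to $\vee_n\mathcal U_n$, for some increasing $\sigma$-fields $\mathcal U_n\subseteq\F_{t_n}$.

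We replace this limit theorem by an inequality. Put
\[
w(\eps)=\big(2+\log(1/\eps)\big)^{-1/2},\qquad w(0)=0,
\]
which is increasing and concave on $[0,1]$, and let $d$ be the Kolmogorov or the L\'evy distance. Theorem \ref{T:main} shows that, if $\pi_tu=0$ and $\mu$ is \emph{any} $\F_t$-measurable random law, then
\begin{equation}\label{intro}
d\big(\Law(J(u)\mid\F_t),\mu\big)\le C\,w\big(\E[d(m_u,\mu)\mid\F_t]\big),
\end{equation}
where $C$ is an absolute constant. For the L\'evy distance, a general $u$ costs one further term. We go beyond \cite{PT} in four respects.

(a) The target may change with $n$ in an arbitrary way. For a fixed target, the assumptions of \cite{PT} are weakened (Corollary \ref{C:stable}).

(b) The rate $w$ is optimal, even for one fixed field and one fixed target (Theorem \ref{T:opt}). The exact Kolmogorov rate is $\eps$ for compound Poisson targets, $\eps^{1/5}$ for Gaussian ones, and $(\log(1/\eps))^{-1/p}$ for symmetric $p$-stable ones (Theorem \ref{T:rates}).

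(c) For infinitely divisible targets the bound holds for all adapted sums, with no assumption on the moments or the smallness of the summands (Theorem \ref{T:unif}).

(d) The proof in \cite{PT} rests on the principle of conditioning of Jakubowski \cite{Jak} and Xue \cite{Xue}. We replace the non-vanishing hypothesis of that principle by a necessary and sufficient condition (Theorem \ref{T:char}).

\medskip

The closest earlier estimates compare characteristic functions at one frequency, by means of an exponential martingale; see \cite{JKM}, \cite{Jak} and \cite[Lemma A.4]{EJV}. They give rates once the tails of $\mu$ are controlled. They do not give (\ref{intro}), because without such control two laws may be close in the Kolmogorov distance while their characteristic functions are far apart. For Gaussian targets there are many bounds in terms of moments or predictable characteristics, from \cite{HB,LS,Hae} to the recent papers \cite{DMPS,FKS}; for Poisson targets see \cite{Brown}. To our knowledge, no version of the principle that is uniform over all infinitely divisible laws was known, even without a rate.

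Our proof runs the exponential martingale in a Banach algebra of Fourier transforms, so that a whole band of frequencies is treated at once. A bounded number of conditional laws may fail to be invertible in this algebra. At each of them we restart the martingale, and we control the error by cancelling a common convolution factor.

\medskip

The plan is as follows. Section 2 deals with adapted sums. Section 3 connects them with generalized integrals, and Section 4 contains the results on stable convergence. Section 5 is devoted to optimality and to the three special families of targets.

\section{A uniform principle of conditioning}

Let $\mathcal P$ be the Polish space of laws on $\R$, and $\mathcal I$ the closed subset of infinitely divisible laws. The L\'evy and Kolmogorov distances are $d_L\le d_K$, and $\wh\mu(\lambda)=\int e^{i\lambda x}\mu(dx)$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

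\subsection{Statements}

\textbf{Definition A --} Let $\xi_1,\dots,\xi_n$ be real random variables adapted to a filtration $\F_0\subseteq\dots\subseteq\F_n$, and let $\nu_j$ be the conditional law of $\xi_j$ given $\F_{j-1}$. We call
\[
(S,\Lambda)=(\xi_1+\dots+\xi_n,\ \nu_1*\dots*\nu_n)
\]
an \emph{elementary tangent pair}. A \emph{tangent pair} is a random element of $\R\times\mathcal P$ that is a limit in law of elementary ones.

\medskip

In the elementary case, $\Lambda$ is the conditional law of the sum of the decoupled tangent sequence. Tangent pairs are preserved by limits in law and by dilations. If $Y$ has law $\alpha$ and is independent of a tangent pair $(S,\Lambda)$, then $(S+Y,\Lambda*\alpha)$ is also a tangent pair.

\begin{theorem}\label{T:unif}
Let $(S,\Lambda)$ be a tangent pair and let $\mu\in\mathcal P$. Assume that $\mu\in\mathcal I$, or that $\Lambda\in\mathcal I$ a.s. Then, for $d=d_K$ and for $d=d_L$,
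\[
d(\Law(S),\mu)\le C\,w\big(\E\,d(\Lambda,\mu)\big).
\]
\end{theorem}

\textbf{Definition B --} A law $\mu$ is \emph{cancellative} if $\mu=\alpha*\beta=\alpha*\beta'$, with $\alpha,\beta,\beta'\in\mathcal P$, implies $\beta=\beta'$.

\begin{theorem}\label{T:char}
For $\mu\in\mathcal P$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is cancellative;
\item whenever $(S_n,\Lambda_n)$ are tangent pairs and $d_L(\Lambda_n,\mu)\toP0$, the laws of $S_n$ converge weakly to $\mu$.
\end{enumerate}
\end{theorem}

\textbf{Remark --} Jakubowski's theorem gives $\E e^{i\lambda S_n}\to\wh\mu(\lambda)$ where $\wh\mu(\lambda)\ne0$. It therefore covers the laws whose transform is nonzero on a dense set. Section 2.4 ends with a cancellative law outside this class. That the principle fails for some laws is known from an example of Kwapie\'n (see \cite{Jak}), whose idea we use for $2\Rightarrow1$.

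\subsection{Analytic tools}

Let $\kappa(x)=(1-\cos x)/(\pi x^2)$, so that $\wh\kappa(\lambda)=(1-|\lambda|)_+$, and let $\kappa_T(x)=T\kappa(Tx)$. Fix a real Schwartz function $v$ with $\wh v=1$ on $[-1,1]$. Put
\begin{gather*}
\Delta_T(\alpha,\mu)=d_K(\alpha*\kappa_T,\mu*\kappa_T),\qquad Q_\mu(h)=\sup_x\mu([x,x+h]),\\
D(\nu)=\iint 1\wedge(x-y)^2\,\nu(dx)\nu(dy).
\end{gather*}
If $\mu\in\mathcal I$ has Gaussian variance $\sigma^2$ and L\'evy measure $\Gamma$, put
\[
V_\mu(T)=\sigma^2T^2+\int 1\wedge(Tx)^2\,\Gamma(dx).
\]
This function is continuous and nondecreasing, and it vanishes at $0$.

The next two lemmas are variants of classical smoothing and concentration inequalities of Esseen and Le Cam; see \cite{Petrov}. We include the proofs.

\begin{lemma}\label{L:smooth}
The distances between two laws $\alpha,\mu$ satisfy, for $T>0$,
\begin{gather}
\Delta_T\le d_K,\qquad \Delta_T\le(1+T)d_L,\label{s1}\\
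d_K\le2\Delta_T+24\,Q_\mu(1/T),\label{s2}\\
d_L\le\Delta_T+4T^{-1/2},\qquad d_K\le\liminf_{T\to\infty}\Delta_T,\label{s3}\\
\int_{-1/2}^{1/2}|\wh\alpha-\wh\mu|^2\,d\lambda\le C\Delta_1.\label{s4}
\end{gather}
\end{lemma}

\begin{proof}
Convolution does not increase $d_K$ or $d_L$, and $\kappa_T\le T$. This gives (\ref{s1}).

Let $F,H$ be the distribution functions of $\alpha,\mu$, and note that $\int_{|x|>a}\kappa\le4/(\pi a)$. If $(F-H)(x)>d_K-\delta$, then $F-H\ge d_K-\delta-12Q_\mu(1/T)$ on $[x,x+12/T]$. Since $\kappa_T$ gives mass at least $3/4$ to $[-6/T,6/T]$, evaluation at $x+6/T$ yields $\Delta_T\ge d_K/2-\delta-12Q_\mu(1/T)$. The case of the opposite sign is symmetric, and (\ref{s2}) follows.

The same tail bound gives $d_L(\alpha*\kappa_T,\alpha)\le2T^{-1/2}$, hence the first part of (\ref{s3}). The second holds because $(F-H)*\kappa_T\to F-H$ at continuity points.

Finally, let $f$ be the density of $(\alpha-\mu)*\kappa$. Then $\|f\|_1\le2$, and an integration by parts in $f=f*v$ gives $\|f\|_\infty\le\|v'\|_1\Delta_1$. Plancherel's formula gives (\ref{s4}).
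\end{proof}

\begin{lemma}\label{L:conc}
(i) If $|\wh\nu_1\cdots\wh\nu_n|\ge b>0$ on a set $A\subseteq[-1,1]$ of measure $\ell>0$, then $\sum_jD(\nu_j)\le C\ell^{-2}\log(1/b)$.

(ii) If $\mu\in\mathcal I$, then $Q_\mu(1/T)\le CV_\mu(T)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $q(\lambda,x)=(1-\cos\lambda x)/(1\wedge x^2)$, with $q(\lambda,0)=\lambda^2/2$. From $1-\cos y\ge2\pi^{-2}\,\mathrm{dist}(y,2\pi\mathbb Z)^2$ we get, for all $x$ and $s>0$,
\begin{equation}\label{sub}
\mathrm{Leb}\{\lambda\in[-1,1]:q(\lambda,x)\le s\}\le C\sqrt s.
\end{equation}
Thus $\int_Aq(\lambda,x)\,d\lambda\ge c\ell^3$, and (i) follows from
\[
c\ell^3\sum_jD(\nu_j)\le\int_A\sum_j(1-|\wh\nu_j|^2)\,d\lambda\le2\ell\log(1/b).
\]
For (ii), rescale to $T=1$ and assume $V=V_\mu(1)>0$. The probability $\rho=V^{-1}(\sigma^2\delta_0+(1\wedge x^2)\Gamma)$ satisfies
\[
|\wh\mu(\lambda)|=\exp\Big(-V\!\int q(\lambda,x)\rho(dx)\Big)\le\int e^{-Vq(\lambda,x)}\rho(dx).
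\]
By (\ref{sub}), $\int_{-1}^1|\wh\mu|\le CV^{-1/2}$. Since $\kappa\ge c$ on $[-1,1]$, we also have $cQ_\mu(1)\le\|\mu*\kappa\|_\infty\le\int_{-1}^1|\wh\mu|$.
\end{proof}

Let $\mathcal A$ consist of the restrictions to $[-1,1]$ of the Fourier transforms of finite real signed measures, with norm
\[
\|\phi\|=\inf\{\|\tau\|_{TV}:\wh\tau=\phi\text{ on }[-1,1]\}\ \ge\ \sup|\phi|.
\]
As a quotient of the measure algebra by a closed ideal, $\mathcal A$ is a commutative real Banach algebra with unit. It is separable, since $\tau$ can be replaced by $\tau*v\in L^1$. If $\tau$ represents $\phi$, then $\tau*\kappa$ depends only on $\phi$. Hence
\[
[\phi]=\sup_x\big|(\tau*\kappa)((-\infty,x])\big|
\]
is a well defined seminorm on $\mathcal A$. For $\phi,\phi'\in\mathcal A$ and $\alpha,\beta\in\mathcal P$,
\begin{equation}\label{module}
[\phi]\le\|\phi\|,\qquad[\phi\phi']\le\|\phi\|\,[\phi'],\qquad\|\wh\alpha\|=1,\qquad[\wh\alpha-\wh\beta]=\Delta_1(\alpha,\beta).
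\end{equation}
The function $e_x(\lambda)=e^{i\lambda x}$ is represented by $v(\cdot-x)$, so $x\mapsto e_x$ is bounded and Lipschitz. Consequently $\wh\nu=\int e_x\,\nu(dx)$ as a Bochner integral, and $\nu\mapsto\wh\nu$ is continuous from $\mathcal P$ to $\mathcal A$.

Let $N_\mu(T)\in[1,\infty]$ be the infimum of $\|\tau\|_{TV}$ over the real measures $\tau$ with $\wh\tau\wh\mu=1$ on $[-T,T]$. In particular, $N_\mu(1)=\|\wh\mu^{-1}\|$ when $\wh\mu$ is invertible in $\mathcal A$.

\begin{lemma}\label{L:inv}
There is an absolute constant $C_0$ with the following properties.

(i) If $D(\nu)\le1/C_0$, then $\wh\nu$ is invertible in $\mathcal A$ and $\|\wh\nu^{-1}\|\le e^{C_0D(\nu)}$.

(ii) If $\mu\in\mathcal I$, then $N_\mu(T)\le e^{C_0V_\mu(T)}$.
\end{lemma}

\begin{proof}
Let $C_1=\max(2,\|v''\|_1/2)$ and $C_0=4C_1$. The functions $i\lambda$ and $\lambda^2$ are represented by $-v'$ and $-v''$. By Taylor's formula in $L^1$,
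\begin{equation}\label{taylor}
\|e_x-1-i\lambda x\one_{|x|\le1}\|\le C_1(1\wedge x^2),\qquad\|\lambda^2/2\|\le C_1.
\end{equation}
Choose $b$ with $\int1\wedge(x-b)^2\,\nu(dx)\le D(\nu)$, and put $a=\int_{|x-b|\le1}(x-b)\,\nu(dx)$. Then $a^2\le D(\nu)\le1$. By (\ref{taylor}), both $e_{-b}\wh\nu$ and $e_a$ lie within $C_1D(\nu)$ of $1+i\lambda a$. Hence $\|e_{-a-b}\wh\nu-1\|\le2C_1D(\nu)\le1/2$, and the Neumann series gives (i).

For (ii), rescale to $T=1$. The L\'evy--Khinchine formula and (\ref{taylor}) give $\wh\mu=e_b\exp\phi$, for some $b\in\R$ and some $\phi\in\mathcal A$ with $\|\phi\|\le C_1V_\mu(1)$.
\end{proof}

\subsection{The martingale estimate}

Both theorems come from the following proposition.

\begin{proposition}\label{P:core}
Let $G:\mathcal P\to[0,\infty)$ be bounded, and equal to a countable supremum of maps $\rho\mapsto\int f\,d\rho$ with $f$ bounded and Borel. Assume that
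\begin{equation}\label{cancel}
\Delta_1(\beta,\beta')\le G(\alpha*\beta)+G(\alpha*\beta')\qquad\text{for all }\alpha,\beta,\beta'\in\mathcal P.
\end{equation}
Let $(S,\Lambda)$ be an elementary tangent pair, $M>0$ and $p=\PP(\sum_jD(\nu_j)>M)$. Then, for every $\mu\in\mathcal P$,
\[
\Delta_1(\Law(S),\mu)\le p+Ce^{CM}\big(G(\mu)+\E G(\Lambda)+p\sup G\big).
\]
\end{proposition}

\begin{proof}
(\emph{Step 1: stopping}) Replace $\xi_j$ by $0$ on the event $\{D(\nu_1)+\dots+D(\nu_j)>M\}$, which belongs to $\F_{j-1}$. This changes $(S,\Lambda)$ with probability at most $p$. We may therefore assume that $\sum_jD(\nu_j)\le M$ everywhere, and that $p=0$.

Call the index $k$ \emph{large} if $D(\nu_k)>1/C_0$, and \emph{small} otherwise. The event that $k$ is large belongs to $\F_{k-1}$, and there are at most $C_0M$ large indices. By Lemma \ref{L:inv}, the product of the $\wh\nu_k$ over any set of small indices has an inverse of norm at most $B=e^{C_0M}$.

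(\emph{Step 2: predicting the remaining convolution}) For $0\le k\le n$ put
\[
\alpha_k=\nu_1*\dots*\nu_k,\qquad\beta_k=\nu_{k+1}*\dots*\nu_n,
\]
where an empty convolution is $\delta_0$. Let $\beta'_0=\mu$. For $k\ge1$, let $\beta'_k$ be the random law $\E[\beta_k\mid\F_{k-1}]$. Since $\alpha_k$ is $\F_{k-1}$-measurable,
\[
\alpha_k*\beta_k=\Lambda,\qquad\alpha_k*\beta'_k=\E[\Lambda\mid\F_{k-1}]\qquad(k\ge1).
\]
By (\ref{cancel}) and Jensen's inequality, $\Delta_1(\beta_k,\beta'_k)\le G(\Lambda)+\E[G(\Lambda)\mid\F_{k-1}]$ for $k\ge1$. Also $\Delta_1(\beta_0,\beta_0')\le G(\Lambda)+G(\mu)$. Define
\[
\Theta=\Delta_1(\beta_0,\beta'_0)+\sum_{k\text{ large}}\Delta_1(\beta_k,\beta'_k).
\]
Because $\{k\text{ large}\}\in\F_{k-1}$, we obtain
\begin{equation}\label{theta}
\E\Theta\le G(\mu)+\E\Big[G(\Lambda)\Big(1+2\sum_k\one_{k\text{ large}}\Big)\Big]\le G(\mu)+(1+2C_0M)\,\E G(\Lambda).
\end{equation}

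(\emph{Step 3: the restarted martingale}) Define random elements of $\mathcal A$ by $R_0=\wh\mu$ and
\[
R_k=R_{k-1}\wh\nu_k^{-1}\ \text{ if $k$ is small},\qquad R_k=\wh{\beta'_k}\ \text{ if $k$ is large}.
\]
For $k\ge1$, $R_k$ is $\F_{k-1}$-measurable and $\|R_k\|\le B$. Let $l$ be the last large index not exceeding $k$, with $l=0$ if there is none. Then
\[
R_k-\wh\beta_k=(\wh{\beta'_l}-\wh\beta_l)\prod_{l<j\le k}\wh\nu_j^{-1},
\]
so $[R_k-\wh\beta_k]\le B\Theta$ by (\ref{module}). In particular, $[R_n-1]\le B\Theta$. The element
\[
U_k=\wh\nu_kR_k-R_{k-1}=\wh\nu_k(R_k-\wh\beta_k)-(R_{k-1}-\wh\beta_{k-1})
\]
vanishes if $k$ is small, and satisfies $[U_k]\le2B\Theta$ if $k$ is large.

Write $S_k=\xi_1+\dots+\xi_k$. Conditioning on $\F_{k-1}$ gives
\[
\E(e_{S_k}R_k)-\E(e_{S_{k-1}}R_{k-1})=\E(e_{S_{k-1}}U_k).
\]
Summing over $k$,
\[
\E e_S-\wh\mu=\E\big(e_S(1-R_n)\big)+\sum_{k=1}^n\E(e_{S_{k-1}}U_k).
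\]
Taking seminorms, we find $\Delta_1(\Law(S),\mu)\le(1+2C_0M)B\,\E\Theta$. Together with (\ref{theta}), this is the assertion.
\end{proof}

\begin{proposition}\label{P:lip}
For every tangent pair, and all $\mu\in\mathcal P$ and $T>0$ with $N_\mu(T)<\infty$,
\[
\Delta_T(\Law(S),\mu)\le(2N_\mu(T))^C\,\E\Delta_T(\Lambda,\mu).
\]
In particular, there is an absolute constant $C_2$ such that, for $\mu\in\mathcal I$,
\begin{equation}\label{lip}
\Delta_T(\Law(S),\mu)\le C_2e^{C_2V_\mu(T)}\,\E\Delta_T(\Lambda,\mu).
\end{equation}
\end{proposition}

\begin{proof}
By scaling, take $T=1$. By (\ref{s1}), the function $\Delta_1(\cdot,\mu)$ is bounded and weakly continuous, so we may assume that the pair is elementary. Put $N=N_\mu(1)$ and $\eps=\E\Delta_1(\Lambda,\mu)$. The identity
\[
\wh\mu\,(\wh\beta-\wh{\beta'})=\wh\beta\,(\wh\mu-\wh\alpha\wh{\beta'})-\wh{\beta'}\,(\wh\mu-\wh\alpha\wh\beta)
\]
and (\ref{module}) show that $G=N\Delta_1(\cdot,\mu)$ satisfies (\ref{cancel}). This $G$ has the required form, $G\le N$ and $G(\mu)=0$.

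We have $|\wh\mu|\ge1/N$ on $[-1,1]$. If $\Delta_1(\Lambda,\mu)\le cN^{-2}$ with $c$ small enough, then (\ref{s4}) and Chebyshev's inequality give $|\wh\Lambda|\ge1/(2N)$ on a subset of $[-1/2,1/2]$ of measure at least $1/2$. In that case Lemma \ref{L:conc}(i) yields $\sum_jD(\nu_j)\le M$, where $M=C\log(2N)$. By Markov's inequality, Proposition \ref{P:core} applies with this $M$ and with $p\le CN^2\eps$. This proves the first bound. The second follows from Lemma \ref{L:inv}(ii).
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{T:unif}]
First let $\mu\in\mathcal I$. It suffices to prove that $\E d(\Lambda,\mu)\le\eps$, with $0<\eps\le1/2$, implies $d(\Law(S),\mu)\le Cw(\eps)$. Put $s=\log(1/\eps)/(4C_2)$. Let $T_0=\infty$ if $d=d_K$, and $T_0=\eps^{-1/2}$ if $d=d_L$. By (\ref{s1}) and (\ref{lip}),
\begin{equation}\label{quarter}
\Delta_T(\Law(S),\mu)\le C\eps^{1/4}\quad\text{for all finite $T\le T_0$ with }V_\mu(T)\le s.
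\end{equation}
Suppose that $V_\mu(T)=s$ for some finite $T\le T_0$. Then (\ref{s2}) and Lemma \ref{L:conc}(ii) give
\[
d_K(\Law(S),\mu)\le C\eps^{1/4}+Cs^{-1/2}\le Cw(\eps).
\]
Otherwise (\ref{quarter}) applies to every finite $T\le T_0$, and (\ref{s3}) gives $d(\Law(S),\mu)\le C\eps^{1/4}$.

Now let $\mu$ be arbitrary, $\Lambda\in\mathcal I$ a.s., and $\eps=\E d(\Lambda,\mu)$. Some value $\mu'\in\mathcal I$ of $\Lambda$ satisfies $d(\mu',\mu)\le\eps$. Then $\E d(\Lambda,\mu')\le2\eps$, and we conclude by applying the first case to $\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
($1\Rightarrow2$) By approximation, we may assume that the pairs are elementary. Cancellativity is preserved by dilations, so by (\ref{s3}) it is enough to prove $\Delta_1(\Law(S_n),\mu)\to0$.

Let $b(\rho)$ be the bounded Lipschitz distance from $\rho$ to $\mu$, and fix $\delta>0$. We claim that there is $\eta>0$ such that
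\[
b(\alpha*\beta)\le\eta,\quad b(\alpha*\beta')\le\eta\quad\Longrightarrow\quad\Delta_1(\beta,\beta')\le\delta.
\]
If not, there are laws with $\alpha_k*\beta_k\to\mu$, $\alpha_k*\beta'_k\to\mu$ and $\Delta_1(\beta_k,\beta'_k)>\delta$. After opposite translations of $\alpha_k$ and of $\beta_k,\beta_k'$, we may assume that $\alpha_k$ has median $0$. Then $\beta_k(|x|>r)\le2(\alpha_k*\beta_k)(|x|>r)$, and likewise for $\beta'_k$. These two sequences are thus tight, and hence so is $\alpha_k$. A limit point of the triples contradicts cancellativity.

By the claim, $G=\delta+b/\eta$ satisfies the assumptions of Proposition \ref{P:core}, and $\E G(\Lambda_n)\to\delta$. With probability tending to one, $|\wh\Lambda_n|\ge1/2$ on a fixed neighborhood of $0$. By Lemma \ref{L:conc}(i) there is $M$, depending only on $\mu$, for which the probabilities $p$ of Proposition \ref{P:core} tend to zero. Therefore $\limsup_n\Delta_1(\Law(S_n),\mu)\le Ce^{CM}\delta$, and $\delta$ is arbitrary.

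($2\Rightarrow1$) Let $\mu=\alpha*\beta=\alpha*\beta'$ with $\beta\ne\beta'$, and let $A$ be a bounded interval with $\alpha(A)>0$. Draw $\xi_1$ from $\alpha$. Then draw $\xi_2$ from $\beta'$ if $\xi_1\in A$, and from $\beta$ otherwise. We have $\Lambda=\mu$, whereas
\[
\E e^{i\lambda S}-\wh\mu(\lambda)=\big(\wh{\beta'}(\lambda)-\wh\beta(\lambda)\big)\int_Ae^{i\lambda x}\alpha(dx).
\]
The first factor is nonzero on some interval, and the second is a nonzero entire function. So $\Law(S)\ne\mu$.
\end{proof}

\textbf{Example --} We construct a cancellative law whose transform vanishes on $I=[2,3]$. Let $\|\cdot\|_I$ be the quotient norm defined as above with $I$ in place of $[-1,1]$. Since $\kappa(x)+\kappa(x-\pi)\ge c/(1+x^2)$, the function $C(\kappa(x)+\kappa(x-\pi))-3v(3x)$ is nonnegative for large $C$. Its transform equals $-1$ on $I$. Convolving negative parts with this function, we see that each $\wh\tau$ agrees on $I$ with the transform of a \emph{positive} measure of mass at most $C\|\wh\tau\|_I$.

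Let $A\subset\R$ be countable, dense and linearly independent over $\mathbb Q$. Let $\tau_0$ be the unit mass at a point of $A$. As $x\mapsto e_x$ is Lipschitz for $\|\cdot\|_I$, any measure can be moved onto $A$ at arbitrarily small cost in this norm. We can thus choose successively positive measures $\tau_k$ on $A$ with
\[
\tau_k(\R)\le C\|\wh\tau_0+\dots+\wh\tau_{k-1}\|_I,\qquad\|\wh\tau_0+\dots+\wh\tau_k\|_I\le2^{-k}.
\]
Normalizing $\sum_k\tau_k$ gives a law $\mu$ on $A$ with $\wh\mu=0$ on $I$. If $\mu=\alpha*\beta$, both factors are discrete. If each had two atoms, the relation $(a_1+b_1)+(a_2+b_2)=(a_1+b_2)+(a_2+b_1)$ would contradict the independence of $A$. Hence in every factorization one factor is a point mass. Since no law is invariant under a nonzero translation, $\mu$ is cancellative.

\section{Generalized integrals as tangent pairs}

We recall the framework of \cite[Section 3]{PT}. Let $\HH$ be a real separable Hilbert space, and let $\{X(h):h\in\HH\}$ be centered variables with $\E X(h)X(h')=(h,h')_\HH$. Let $(\pi_t)_{t\in[0,1]}$ be increasing, strongly continuous orthogonal projections with $\pi_0=0$ and $\pi_1=\mathrm{id}$. Assume that the variables $X((\pi_{s_j}-\pi_{s_{j-1}})h_j)$ are independent, for all $s_0<\dots<s_n$ and all $h_j\in\HH$. Put $\F_t=\sigma\{X(\pi_th):h\in\HH\}$, completed.

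The space $L^2_\pi$ consists of the $\HH$-valued $u$ such that $\E\|u\|^2<\infty$ and $\pi_tu$ is $\F_t$-measurable for each $t$. An integrand is \emph{elementary} if it is a finite sum of terms $\Phi(\pi_t-\pi_s)h$, with $s<t$ and $\Phi\in L^2(\F_s)$. The integral of such a term is $\Phi X((\pi_t-\pi_s)h)$. Elementary integrands are dense, and the integral extends to an isometry $J:L^2_\pi\to L^2(\PP)$ \cite[Lemma 3 and Proposition 4]{PT}.

The law $m_h$ of $X(h)$ belongs to $\mathcal I$ and depends continuously on $h$. For $u\in L^2_\pi$, the random law $m_u$ is the conditional law, given $X$, of the decoupled integral \cite[Proposition 6]{PT}. Its Fourier transform is written $\exp\psi_\HH(u;\lambda)$ in \cite{PT}.

\begin{lemma}\label{L:cond}
(i) Let $(S,\Lambda)$ be as in Definition A, and let $\G\subseteq\F_0$. Almost surely, its conditional law given $\G$ is the law of an elementary tangent pair.

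(ii) Let $u\in L^2_\pi$ satisfy $\pi_tu=0$. Almost surely, the conditional law of $(J(u),m_u)$ given $\F_t$ is the law of a tangent pair.
\end{lemma}

\begin{proof}
(i) Put $H_j=(\nu_1,\xi_1,\dots,\nu_{j-1},\xi_{j-1},\nu_j)$, which takes values in a Polish space. The fact that $\nu_j$ is the conditional law of $\xi_j$ given $H_j$ is expressed by countably many identities of the form
\[
\E\big[\one_A(H_j)\big(\one_{\xi_j\le x}-\nu_j((-\infty,x])\big)\big]=0.
\]
They remain true with $\E[\,\cdot\mid\G]$ in place of $\E$. So, under almost every conditional law, the pair is elementary for the filtration generated by $H_1,\dots,H_n,(H_n,\xi_n)$.

(ii) Suppose first that $u$ is elementary. There are $t=s_0<\dots<s_n=1$ such that each $u^j=(\pi_{s_j}-\pi_{s_{j-1}})u$ is $\F_{s_{j-1}}$-measurable. By linearity and the independence assumption, the family $\{X((\pi_{s_j}-\pi_{s_{j-1}})h):h\in\HH\}$ is independent of $\F_{s_{j-1}}$. Hence $J(u^j)$ has conditional law $m_{u^j}$. The convolution of these laws is $m_u$, so (i) applies.

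In general, take elementary $u_k\to u$. Replacing $u_k$ by $u_k-\pi_tu_k$, we may assume $\pi_tu_k=0$. Then $(J(u_k),m_{u_k})\toP(J(u),m_u)$. Along a subsequence, the conditional laws given $\F_t$ converge weakly a.s.
\end{proof}

We also need Lenglart's inequality: for $u\in L^2_\pi$ and $a,b>0$,
\begin{equation}\label{leng}
\PP(|J(u)|>a)\le b^2/a^2+\PP(\|u\|\ge b).
\end{equation}
For elementary $u$, retain only the $u^j$ with $\sum_{i\le j}\|u^i\|^2<b^2$, and apply the isometry and Chebyshev's inequality. The general case follows by approximation and the portmanteau theorem.

\section{Stable convergence with rates}

The following is our main result on generalized integrals.

\begin{theorem}\label{T:main}
Let $u\in L^2_\pi$ and $t\in[0,1]$, and let $\mu$ be any $\F_t$-measurable random law.
\begin{enumerate}
\item If $\pi_tu=0$, then for $d=d_K$ and for $d=d_L$, almost surely,
\[
d\big(\Law(J(u)\mid\F_t),\mu\big)\le C\,w\big(\E[d(m_u,\mu)\mid\F_t]\big).
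\]
\item In all cases,
\[
\E\,d_L\big(\Law(J(u)\mid\F_t),\mu\big)\le C\,w\big(\E\,d_L(m_u,\mu)\big)+4\big(\E[1\wedge\|\pi_tu\|]\big)^{1/3}.
\]
\end{enumerate}
\end{theorem}

For $t=0$, Point 1 applies to every $u$ and bounds the distance between the law of $J(u)$ and any deterministic law. Section 5 shows that $w$ is optimal. We make no such claim for the exponent $1/3$.

Before the proof we state the consequence for sequences. The space, the field and the projections may all depend on $n$, on a common probability space. We write $\G_n$ for the $\sigma$-field $\F_{t_n}$ of the $n$th field.

\begin{corollary}\label{C:stable}
Assume that $\|\pi^{(n)}_{t_n}u_n\|\toP0$.
\begin{enumerate}
\item If $\mu_n$ is a $\G_n$-measurable random law and $d_L(m_{u_n},\mu_n)\toP0$, then $d_L(\Law(J(u_n)\mid\G_n),\mu_n)\toP0$.
\item Let $\mathcal U$ be a $\sigma$-field such that
\begin{equation}\label{nest}
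\PP(A\mid\G_n)\toP\one_A\qquad\text{for all }A\in\mathcal U.
\end{equation}
Let $\mu$ be a $\mathcal U$-measurable random law with $\wh m_{u_n}(\lambda)\toP\wh\mu(\lambda)$ for every $\lambda$. Then $\E[e^{i\lambda J(u_n)}\mid\G_n]\toP\wh\mu(\lambda)$. Moreover, $J(u_n)$ converges $\mathcal U$-stably: $\E[Ze^{i\lambda J(u_n)}]\to\E[Z\wh\mu(\lambda)]$ for all bounded $\mathcal U$-measurable $Z$.
\end{enumerate}
\end{corollary}

\textbf{Remark --} Point 2 contains \cite[Theorem 7]{PT}. Indeed, if $\mathcal U_n\subseteq\mathcal U_{n+1}\cap\G_n$, then (\ref{nest}) holds for $\mathcal U=\vee_n\mathcal U_n$, by martingale convergence. Point 1 needs neither convergence nor tightness of the $\mu_n$, and no relation between the $\G_n$.

\medskip

\begin{proof}[Proof of Theorem \ref{T:main}]
Given $\F_t$, the law $\mu$ is constant. Point 1 therefore follows by applying Theorem \ref{T:unif} to the conditional laws of Lemma \ref{L:cond}(ii).

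For Point 2, write $u'=\pi_tu$, $u''=u-u'$ and $\rho=\Law(J(u'')\mid\F_t)$. Both $J(u')$ and $m_{u'}$ are $\F_t$-measurable, and $m_u=m_{u''}*m_{u'}$. Conditionally on $\F_t$, add to the pair $(J(u''),m_{u''})$ an independent summand with law $m_{u'}$. Theorem \ref{T:unif} and the concavity of $w$ give
\[
\E\,d_L(\rho*m_{u'},\mu)\le C\,w\big(\E\,d_L(m_u,\mu)\big).
\]
Now $\Law(J(u)\mid\F_t)=\rho*\delta_{J(u')}$. Comparing both laws with $\rho$ and using Chebyshev's inequality, we get
\[
d_L(\rho*\delta_{J(u')},\rho*m_{u'})\le1\wedge|J(u')|+(1\wedge\|u'\|)^{2/3}.
\]
Let $r=\E[1\wedge\|u'\|]$, which we may assume positive. The last term has mean at most $r^{2/3}\le r^{1/3}$. By (\ref{leng}) with $a=r^{1/3}$ and $b=r^{1/2}$, we have $\E[1\wedge|J(u')|]\le a+b^2/a^2+r/b\le3r^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:stable}]
Point 1 is immediate from Point 2 of the theorem.

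In Point 2, dominated convergence gives $\E\int|\wh m_{u_n}-\wh\mu|e^{-\lambda^2}d\lambda\to0$. So every subsequence has a further one along which, a.s., $\wh m_{u_n}\to\wh\mu$ almost everywhere. By L\'evy's continuity theorem, $d_L(m_{u_n},\mu)\toP0$.

There are $\G_n$-measurable $\mu_n$ with $d_L(\mu_n,\mu)\toP0$. Indeed, if $\mu$ takes finitely many values $\rho_i$, set $\mu_n=\rho_i$ where $\PP(\mu=\rho_i\mid\G_n)>1/2$, set $\mu_n=\delta_0$ elsewhere, and use (\ref{nest}). The general case follows by a diagonal argument.

Point 1 now gives $d_L(\Law(J(u_n)\mid\G_n),\mu)\toP0$, hence the first assertion. The second follows because (\ref{nest}) implies $\E[Z\mid\G_n]\to Z$ in $L^1$.
\end{proof}

\textbf{Remark --} Theorem \ref{T:char} has a stable version too. Let $(S_n,\Lambda_n)$ be elementary pairs with initial $\sigma$-fields $\G_n$ satisfying (\ref{nest}). Suppose that $d_L(\Lambda_n,\mu)\toP0$, where $\mu$ is $\mathcal U$-measurable and a.s.\ cancellative. With $\mu_n$ as above, every subsequence has a further one along which $\E[d_L(\Lambda_n,\mu_n)\mid\G_n]+d_L(\mu_n,\mu)\to0$ a.s. Lemma \ref{L:cond}(i) and Theorem \ref{T:char} then apply at almost every $\omega$. Hence $S_n$ satisfies the conclusions of Point 2 of the corollary.

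\section{Optimality and exact rates}

\subsection{The logarithm cannot be avoided}

\begin{theorem}\label{T:opt}
There are $\HH$, $X$, $\pi$ and a deterministic law $\mu\in\mathcal I$ with the following property. For every small $\eps>0$, some $u\in L^2_\pi$ satisfies
\[
\|u\|^2=\mathrm{Var}(\mu)\ \text{ and }\ d_K(m_u,\mu)\le\eps\ \text{ a.s.},\qquad d_L(\Law(J(u)),\mu)\ge c\,w(\eps).
\]
\end{theorem}

Since $d_L\le d_K$, this shows that $w$ is optimal for both distances in Theorems \ref{T:unif} and \ref{T:main}. The example uses a rapid oscillation that disappears under Gaussian smoothing. The same mechanism lies behind the Sapogov--Maloshevskii rate for the stability of Cram\'er's theorem; see \cite{BCG}. Here the oscillation is placed in the L\'evy measure, and its phase depends on the past.

Write $\Pi(\Gamma)$ for the compound Poisson law with finite L\'evy measure $\Gamma$. Let $g$ be the probability density proportional to $(\sin(x/4)/x)^4$. It is even, has finite variance, and $\wh g$ vanishes outside $(-1,1)$. For $T\ge2$ and $y\in\R$, put
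\[
g_y(x)=g(x)\big(1+\cos T(x+y)\big).
\]
Then $\wh g_y=\wh g$ on $[1-T,T-1]$, and $\wh g_y(T)=e^{-iTy}/2$. In particular, $g_y$ is a centered probability density with the same variance as $g$.

\begin{lemma}\label{L:ex}
Fix $a>0$ and $\alpha\in\mathcal I$ with $\wh\alpha\in L^1$, and put $\mu=\alpha*\Pi(ag)$. Let $\xi_1$ have law $\alpha$ and, given $\xi_1=y$, let $\xi_2$ have law $\Pi(ag_y)$. The resulting pair satisfies $\Lambda\in\mathcal I$ and
\[
d_K(\Lambda,\mu)\le\int_{|\lambda|\ge T-1}|\wh\alpha(\lambda)|\,d\lambda,\qquad\liminf_{T\to\infty}\,T\,d_L(\Law(S),\mu)>0.
\]
\end{lemma}

\begin{proof}
The function $\wh\Lambda-\wh\mu$ vanishes on $[1-T,T-1]$ and is bounded by $2|\wh\alpha|$. The first bound follows from the inversion formula.

Since $\alpha$ has a density, $\wh\alpha$ and $\wh\mu$ vanish at infinity. On the other hand, as $T\to\infty$,
\[
\E e^{iTS}=\E\exp\Big(iT\xi_1-a+\frac a2e^{-iT\xi_1}\Big)=e^{-a}\sum_{k\ge0}\frac{(a/2)^k}{k!}\,\wh\alpha((1-k)T)\longrightarrow\frac{ae^{-a}}2.
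\]
As $g_y\le2g$, the laws of $S$ are tight, uniformly in $T$. So there is a smooth, compactly supported $\chi$, independent of $T$, such that for large $T$
\[
\Big|\int e^{iTx}\chi(x)\,(\Law(S)-\mu)(dx)\Big|\ge ae^{-a}/4.
\]
Let $F,H$ be the two distribution functions, and let $\delta>d_L(\Law(S),\mu)$. Then $|F-H|(x)\le H(x+\delta)-H(x-\delta)+\delta$, so the integral of $|F-H|$ over the support of $\chi$ is $O(\delta)$. After an integration by parts, the left side of the last display is $O(T\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
Use Lemma \ref{L:ex} with $\alpha=N(0,1)$, $a=1$ and $T=1+\sqrt{2\log(2/\eps)}$. It gives both distance bounds, and it remains to realize the pair by an integral.

Let $\HH=L^2([0,1]\times(0,1),\,2\,ds\,dz)$, and let $\pi_t$ be multiplication by $\one_{s\le t}$. Let $X$ be integration against the independently scattered measure with control $2\,ds\,dz$ that is Gaussian on $\{s\le1/2\}$ and compensated Poisson on $\{s>1/2\}$. Then $Y=X(\one_{s\le1/2})$ is standard normal. With $f_y$ the quantile function of $g_y$, put
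\[
u(s,z)=\one_{s\le1/2}+f_Y(z)\one_{s>1/2}.
\]
This integrand is adapted, and $\|u\|^2=1+\int x^2g(x)\,dx=\mathrm{Var}(\mu)$. The compensator vanishes because $\int_0^1f_y(z)\,dz=0$. Hence $m_u=\alpha*\Pi(g_Y)$, and the conditional law of $J(u)-Y$ given $Y$ is $\Pi(g_Y)$.
\end{proof}

\subsection{Application: compound Poisson, stable and Gaussian targets}

Let $W_\mu(\eps)$ be the supremum of $d_K(\Law(S),\mu)$ over the tangent pairs with $\Lambda\in\mathcal I$ a.s.\ and $\E d_K(\Lambda,\mu)\le\eps$. We write $\asymp$ for equality up to positive factors bounded above and below in terms of $\mu$.

\begin{theorem}\label{T:rates}
As $\eps\to0$:
\begin{enumerate}
\item $W_\mu(\eps)\asymp\eps$ if $\mu$ is a translate of a compound Poisson law;
\item $W_\mu(\eps)\asymp(\log(1/\eps))^{-1/p}$ if $\mu$ is nondegenerate, symmetric and $p$-stable, with $0<p<2$;
\item $W_\mu(\eps)\asymp\eps^{1/5}$ if $\mu$ is nondegenerate and Gaussian.
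\end{enumerate}
\end{theorem}

\textbf{Remarks --} (a) By Lemma \ref{L:cond}, the upper bounds apply conditionally. For instance, if $\mu=N(0,Y)$ with $Y>0$ and $\F_t$-measurable, then Point 1 of Theorem \ref{T:main} holds for $d_K$ with $\eps^{1/5}$ in place of $w(\eps)$. The constant is absolute, by scale invariance.

(b) The exponent $1/5$ is familiar from the fourth moment bound for martingales of Heyde and Brown \cite{HB}, shown to be sharp by Haeusler \cite{Hae}. Point 3 involves no moments.

\medskip

\begin{proof}
(\emph{Point 1}) Here $V_\mu$ is bounded, so (\ref{lip}), (\ref{s1}) and (\ref{s3}) give the upper bound. For the lower bound take $\Lambda=\Law(S)=\mu*\Pi(\eps\delta_x)$. Its distance to $\mu$ is at most $\eps$, and tends to $1-e^{-\eps}$ as $x\to\infty$.

(\emph{Point 2}) Here $V_\mu(T)$ is a multiple of $T^p$, and $Q_\mu(1/T)=O(1/T)$. For the upper bound, choose $T$ with $C_2V_\mu(T)=\frac12\log(1/\eps)$ in (\ref{lip}) and (\ref{s2}). For the lower bound, note that the L\'evy density of $\mu$ is a multiple of $|x|^{-1-p}$, and so dominates $ag$ for some $a>0$. Thus $\mu=\alpha*\Pi(ag)$ with $\alpha\in\mathcal I$ and $|\wh\alpha|\le e^{2a}|\wh\mu|$. Apply Lemma \ref{L:ex} with $T$ a large multiple of $(\log(1/\eps))^{1/p}$.

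(\emph{Point 3, upper bound}) We may assume $\mu=N(0,1)$. We first show that, for $\alpha\in\mathcal I$ and $\eta=d_K(\alpha,\mu)$,
\begin{equation}\label{stab}
1\wedge|\wh\alpha(\lambda)/\wh\mu(\lambda)-1|\le C\eta(1+\lambda^4),\qquad\lambda\in\R.
\end{equation}
Let $\Gamma$ be the L\'evy measure of $\alpha$. Then $\wh\alpha/\wh\mu=e^\theta$, where
\begin{gather*}
\theta(\lambda)=P(\lambda)+\int r(\lambda,x)\,\Gamma(dx),\\
r(\lambda,x)=e^{i\lambda x}-1-\one_{|x|\le1}\sum_{j=1}^3\frac{(i\lambda x)^j}{j!},
\end{gather*}
and $P$ is a polynomial of degree at most three with $P(0)=0$. Note that $|r|\le2(1+\lambda^4)(1\wedge x^4)$.

In proving (\ref{stab}) we may take $\eta$ below an absolute constant. By the continuity theorem, we then have $|\theta|\le1$ on $[-1/2,1/2]$, and so $|e^\theta-1-\theta|\le C|e^\theta-1|^2$ there. By (\ref{s4}), $\int_{-1/2}^{1/2}|e^\theta-1-\theta|\le C\eta$. For smooth $k$ with compact support in $(-1/2,1/2)$, the quantity $\int k\,(e^\theta-1)$ is the integral of a fixed Schwartz function against $\alpha-\mu$. It is $O(\eta)$ by integration by parts. Consequently
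\begin{equation}\label{test}
\Big|\int k(\lambda)\theta(\lambda)\,d\lambda\Big|\le C_k\,\eta .
\end{equation}

Let $k_0$ be a smooth even probability density with compact support in $(-1/4,1/4)$, and take $k=2k_0-k_0*k_0$. Since $\wh k=1-(1-\wh k_0)^2$, the function $k$ has integral one and vanishing moments of orders $1,2,3$. Thus $\int k\theta=-\int(1-\wh k_0)^2d\Gamma$. As $1-\wh k_0(x)\ge c(1\wedge x^2)$, (\ref{test}) gives $\int1\wedge x^4\,d\Gamma\le C\eta$. Hence $|\theta-P|\le C\eta(1+\lambda^4)$. Now use (\ref{test}) with four functions $k$ dual to $1,\lambda,\lambda^2,\lambda^3$. It follows that the coefficients of $P$ are $O(\eta)$. So $|\theta|\le C\eta(1+\lambda^4)$, which proves (\ref{stab}).

Next we use the classical one-frequency estimate (compare \cite[Lemma A.4]{EJV}). For every tangent pair and $0<|z|\le1$,
\begin{equation}\label{onefreq}
|\E e^{i\lambda S}-z|\le6\,\E\big[1\wedge|\wh\Lambda(\lambda)/z-1|\big].
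\end{equation}
It suffices to check this for elementary pairs. Replace $\xi_j$ by $0$ when $|\wh\nu_1(\lambda)\cdots\wh\nu_j(\lambda)|<|z|/2$, and call the new pair $(S',\Lambda')$. Then $|\wh{\Lambda'}(\lambda)|\ge|z|/2$ and $\E[e^{i\lambda S'}/\wh{\Lambda'}(\lambda)]=1$. The variable $e^{i\lambda S}-ze^{i\lambda S'}/\wh{\Lambda'}(\lambda)$ has modulus at most $3$. When $|\wh\Lambda(\lambda)/z-1|\le1/2$, the two pairs coincide and the modulus is at most $2|\wh\Lambda(\lambda)/z-1|$. This proves (\ref{onefreq}).

By (\ref{stab}) and (\ref{onefreq}), $|\E e^{i\lambda S}-\wh\mu(\lambda)|\le C\eps(1+\lambda^4)$. By (\ref{lip}), $\Delta_1(\Law(S),\mu)\le C\eps$. For $T\ge1$ we have $|\wh\kappa_T-\wh\kappa|\le1\wedge|\lambda|$, so the inversion formula gives
\[
\Delta_T(\Law(S),\mu)\le C\eps+C\eps\int_{-T}^T(1+\lambda^4)\frac{1\wedge|\lambda|}{|\lambda|}\,d\lambda\le C\eps T^4.
\]
Now apply (\ref{s2}) with $T=\eps^{-1/5}$.

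(\emph{Point 3, lower bound}) Let $0<h\le1/2$. Take independent variables $\xi_1$, $Z$, $Z'$ with laws $N(0,1-h^2)$, $\Pi(\frac12\delta_1+\frac12\delta_{-1})$ and $N(0,1)$. Put $\xi_2=hZ$ if $|\xi_1|\le h$, and $\xi_2=hZ'$ otherwise. Since $|e^{\cos s-1}-e^{-s^2/2}|\le s^4/24$, the inversion formula gives $d_K(\Lambda,\mu)\le Ch^4\one_{|\xi_1|\le h}$. Hence $\E d_K(\Lambda,\mu)\le Ch^5$.

For large $x$ we have $\PP(Z>x+1)\ge e^{-Cx\log x}$. We can therefore fix $x$ such that $c_0=\PP(Z>x+1)-\PP(Z'>x-1)$ is positive. As $\xi_1+hZ'$ has law $\mu$,
\[
\PP(S>hx)-\mu((hx,\infty))\ge c_0\,\PP(|\xi_1|\le h)\ge ch.
\]
Taking $h=c\,\eps^{1/5}$ completes the proof.
\end{proof}

\end{document}
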